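# Counting the holes of the planar Eden cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Eden model, a cluster in $\mathbb Z^2$ grows by repeatedly adding a random neighbouring cell. Manin, Roldán and Schweinhart conjectured that the number of holes in the cluster with $n$ cells is almost surely asymptotic to a constant times $\sqrt n$, and that the law of the change in this number during one step converges. We prove both conjectures, for the site and the bond version of the model. They follow from a strong law for the number of occurrences of any local pattern along the surface, with a limit expressed through Busemann functions. Nothing is assumed about the asymptotic shape. The proofs combine averaged geodesic measures with local modifications along geodesics. The corresponding conjectures in three or more dimensions are not settled here.

## 1 Introduction

The Eden model is a model for the growth of a colony of cells, introduced by Eden [9]. It starts from a single vertex of $\mathbb Z^2$, and at each step a uniformly chosen vertex adjacent to the cluster is added. In the bond version, studied by Richardson [21], one instead chooses a uniform edge leaving the cluster and adds its outer endpoint. Let $A_n$ denote the cluster when it has $n$ vertices. On a large scale $A_n$ looks convex, but its surface is porous. A **hole** is a finite nearest-neighbour component of $\mathbb Z^2\setminus A_n$, and we write $\beta(n)$ for the number of holes. This is the first Betti number of the union of the closed unit squares centred at the points of $A_n$.

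Manin, Roldán and Schweinhart [16] showed that, with high probability, $\beta(n)$ is at least of order $\sqrt n$ and is comparable to the perimeter. For first-passage percolation with edge weights, Damron, Hanson and Lam [7] showed that the perimeter has the expected order at most times. Damron, Gold, Lam and Shen [5] proved an almost sure lower bound of the expected order on the number of holes. They also gave an upper bound within logarithmic factors, subject to the unproven assumption that the asymptotic shape is uniformly curved.

On the basis of simulations, it was conjectured in [16, Conjectures 2 and 5] that each Betti number of the cluster in $\mathbb Z^d$, divided by $n^{(d-1)/d}$, converges almost surely to a positive constant, and that the law of its increments converges. In the plane the increments take the values $-1,0,1,2$, and the simulations suggest that $\beta(n)\approx1.1\sqrt n$ in the site model. Our main result establishes both conjectures for $d=2$.

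### 1.1 The cluster as a passage-time ball

A **step** is an ordered pair $(x,y)$ of neighbours. In the **site model** we attach independent standard exponential weights $\omega_y$ to the vertices and set $w(x,y):=\omega_y$. In the **bond model** we attach them to the edges and set $w(x,y):=\omega_{\{x,y\}}$. The two models will be treated together.

The passage time $T(\gamma)$ of a path is the sum of $w$ over its steps, and $T(x,y)$ is the least passage time of a path from $x$ to $y$. A minimising path is a **geodesic**. We put
$$u(x):=T(0,x),\qquad B_t:=\{x\in\mathbb Z^2:u(x)\le t\},$$
and write $\partial B$ for the set of vertices outside $B$ with a neighbour in $B$.

The process $(B_t)$ is a Markov chain whose successive states are $A_1,A_2,\ldots$. A vertex $y\in\partial B$ is added at rate $r(y,B)$, which equals $1$ in the site model and the number of neighbours of $y$ in $B$ in the bond model. We shall use the Markov property in the following form. For each deterministic $s$ there is an i.i.d. configuration $\omega'$, independent of the growth up to time $s$, whose passage times satisfy
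$$u(y)=s+T'(B_s,y)\quad\text{for all }y\notin B_s.\tag{1}$$
It is obtained by replacing the weights of steps leaving $B_s$ by their residual values, and the weights inside $B_s$ by independent copies. All other weights are unchanged.

### 1.2 Holes and local patterns

**Theorem 1.** *The following hold in both the site and the bond model.*

*(a) Almost surely, $\beta(n)/\sqrt n$ converges to a deterministic constant in $(0,\infty)$.*

*(b) For each $j\in\{-1,0,1,2\}$, the probability $\mathbb P(\beta(n+1)-\beta(n)=j)$ converges to a positive limit.*

*(c) Almost surely, the empirical distribution of the holes of $A_n$, taken up to translation, converges to a deterministic probability measure. This measure charges every finite connected set with connected complement.*

We deduce this from a description of the entire local structure of the surface. Let $\Lambda_m:=[-m,m]^2\cap\mathbb Z^2$. A **surface observable** of range $m$ is a function $f$ of sets $B\subseteq\mathbb Z^2$ that depends only on $B\cap\Lambda_m$, and vanishes when this intersection is empty or equal to $\Lambda_m$. Set
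$$\Phi_f(t):=\sum_{x\in\mathbb Z^2}f(B_t-x).$$
A **pattern** is a nonempty proper subset $\pi$ of $\Lambda_m$. It is **feasible** if $\pi\cup(\Lambda_{m+1}\setminus\Lambda_m)$ is connected.

Let $\mu$ be the norm determined by $\mu(x)=\lim_k\mathbb E\,T(0,kx)/k$, and let $\mathcal A:=\{\mu\le1\}$ be the **asymptotic shape**. For almost every $\xi\in\partial\mathcal A$ there is a unique outer unit normal $\mathbf n(\xi)$. We shall see that for almost every $\xi$ there is a stationary Busemann function $b_\xi$ with slope $\mathbf n(\xi)/(\xi\cdot\mathbf n(\xi))$, unique in law. These terms are defined in Section 2.3.

**Theorem 2.** *Almost surely, for every surface observable $f$,*
$$\lim_{t\to\infty}\frac{\Phi_f(t)}t=c(f):=\int_{\partial\mathcal A}\mathbb E\Big[\int_{\mathbb R}f(\{b_\xi\le s\})\,ds\Big]\,\xi\cdot\mathbf n(\xi)\,d\xi,\tag{2}$$
*where $d\xi$ denotes arc length. If $f$ is the indicator of a feasible pattern, then $c(f)>0$.*

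Our starting point is the treatment of flat initial conditions by Ahlberg, Deijfen and Sfragara [1]. They show that survival from the boundary of a half-plane would produce a positive density of disjoint geodesics issuing from a line. This is incompatible with coalescence in the measures that Damron and Hanson [6] obtain by averaging over the position of the line. Along the way they use that a geodesic remains a geodesic when its weights are lowered. We use these ideas for a different purpose. We average over the position of the surface of the cluster itself, identify the limit by a positive-density argument, and obtain the required contradiction by lowering weights.

The use of Busemann functions to describe the surface goes back to Newman [17]. For the bond model, recent preprints [18, 19] announce that there are no bigeodesics and that $\mathcal A$ is strictly convex and differentiable. We do not use these results. They do not cover the site model, nor do they describe the surface at a prescribed time.

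In Section 2 we prove that a stationary Busemann function is determined by its slope. Theorem 2 is then proved in two parts. Section 3 establishes it after averaging over a long but fixed interval of time, and Section 4 removes the averaging.

Throughout, $|x|$ is the $\ell^1$-norm, $|U|$ denotes cardinality or area, and $U^r$ is the set of vertices within distance $r$ of $U$. The constants $c,C$ may change from line to line and may depend on the observable under consideration.

## 2 Geodesics and Busemann functions

### 2.1 Passage times and the asymptotic shape

Counting paths gives
$$\mathbb P\big(\text{some self-avoiding $k$-step path from }0\text{ takes time}\le k/32\big)\le4^k\frac{(k/32)^k}{k!}\le e^{-k},\tag{3}$$
and the same bound holds for paths ending at $0$. In particular $|x|/32\le\mu(x)\le|x|$.

We need a polynomial rate in the shape theorem. For edge weights, sharper rates are due to Kesten [12] and Alexander [3]. To cover site weights we include a proof, whose second half follows an idea of Tessera [23].

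**Lemma 3.** *For all large $R$, the expected number of $y$ such that $\min\{T(0,y),\mu(y)\}\le R$ and $|T(0,y)-\mu(y)|>R^{5/6}$ is at most $\exp(-R^c)$.*

*Proof.* Write $\bar T(y):=\mathbb E\,T(0,y)\ge\mu(y)$. We first show that, for $|y|$ at most a fixed multiple of $R$,
$$\mathbb P\big(|T(0,y)-\bar T(y)|>R^{3/4}\big)\le\exp(-R^c).\tag{4}$$
Truncate the weights at $R^{1/10}$ and allow only self-avoiding paths with at most $CR$ steps. By (3), this changes $T(0,y)$ with probability at most $\exp(-R^c)$. By Cauchy–Schwarz it changes the mean by $o(1)$. The modified passage time is a concave, $\sqrt{CR}$-Lipschitz function of the truncated weights.

Talagrand's inequality [22] states that a concave $1$-Lipschitz function of independent variables in $[0,1]$ deviates from its median by more than $\lambda$ with probability at most $4e^{-\lambda^2/4}$. Taking $\lambda=R^{1/10}$ gives (4).

Let $M_r$ be the convex hull of $\{y\in\mathbb Z^2:\bar T(y)\le r\}$, so that $M_r/r\to\mathcal A$. Suppose that $\bar T(y)\le2r$, with $r$ large. With positive probability, the geodesic from $0$ to $y$ stays within distance $Cr$ of the origin, all weights in this region are at most $r^{3/4}$, and all passage times between its points are within $r^{3/4}$ of their means. Cutting the geodesic at half its passage time yields $z$ with $\bar T(z),\bar T(y-z)\le r+Cr^{3/4}$. Hence $M_{2r}\subseteq2M_{r+Cr^{3/4}}$.

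Set $r_0=r$ and $r_{k+1}=2r_k-2Cr_k^{3/4}$. Then $2^{-k}M_{r_k}\subseteq M_r$, and $\lim_k2^{-k}r_k\ge r-C'r^{3/4}$. It follows that $(r-C'r^{3/4})\mathcal A\subseteq M_r$.

Now let $|y|\le32R$ and $N=\lceil R^{1/5}\rceil$. Then $y/N\in M_r$ for $r=\mu(y)/N+C(R/N)^{3/4}$. Thus $y=\sum_{i=1}^3N\lambda_iy_i$, where the $\lambda_i$ are convex coefficients and $\bar T(y_i)\le r$. Rounding the numbers $N\lambda_i$ down and using subadditivity gives
$$\bar T(y)\le Nr+Cr\le\mu(y)+CR^{4/5}.$$
With (4), this handles $|y|\le32R$. If $|y|>32R$, then $\mu(y)>R$, and $\mathbb P(T(0,y)\le R)\le e^{-|y|}$ by (3). ∎

By Borel–Cantelli, both $T(0,x)$ and $T(x,0)$ equal $\mu(x)+o(|x|)$ almost surely. In particular $|B_t|\sim|\mathcal A|t^2$.

### 2.2 Disjoint geodesics

We next show that long disjoint geodesics cannot have positive density. For edge weights this also follows from the absence of bigeodesics [18]. The principle that nearby geodesics can be made to attract each other by a local modification appears in [8, 15].

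**Lemma 4.** *For every $\varepsilon>0$, the probability that $[-2n,2n]^2$ contains $\lceil\varepsilon n\rceil$ vertex-disjoint geodesics of $n$ steps each tends to $0$ as $n\to\infty$.*

*Proof.* Fix the endpoints of the paths; there are $e^{O(n\log n)}$ choices. Consider the families $\Gamma$ of vertex-disjoint, self-avoiding $n$-step paths in the box with these endpoints. If two families use the same set of weights and one consists of geodesics, then so does the other. We therefore keep only one family for each such set.

Let $E_\Gamma$ be the event that $\Gamma$ consists of geodesics. Let $M_\Gamma$ be the event that $\Gamma$ has strictly smaller total passage time than every other family kept. The events $M_\Gamma$ are disjoint, and $E_\Gamma\subseteq M_\Gamma$ almost surely. Moreover, $M_\Gamma$ is preserved when weights on $\Gamma$ are lowered.

Let $L$ be a large fifth power, and tile the plane by squares of side $\ell=L^{4/5}$. Cut the paths of $\Gamma$ into segments of $L$ steps, and classify each segment by the tiles containing its first and last vertex. There are at least $\varepsilon n^2/(2L)$ segments and at most $Cn^2L^{-6/5}$ classes. For large $L$ we can thus form $\varepsilon n^2/(5L)$ disjoint pairs of segments in the same class.

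From these, select greedily $N=\lceil c\varepsilon n^2/L^3\rceil$ pairs $(\sigma_i,\sigma_i')$ such that the first vertices $z_i$ of the $\sigma_i'$ are at mutual $\ell^\infty$-distance more than $5L$. Join $z_i$ to the first vertex of $\sigma_i$, and the last vertex of $\sigma_i$ to that of $\sigma_i'$, by shortest lattice paths. We call these paths connectors; together they have at most $4\ell$ steps. All choices are made as a function of $\Gamma$ alone, and different pairs, with their connectors, involve different weights.

Let $c_i$ be $T(\sigma_i')$ minus the sum of those weights on the two connectors that are not used by $\sigma_i$. The numbers $c_i$ do not depend on the weights on $\bigcup_j\sigma_j$. On $E_\Gamma$ the segment $\sigma_i'$ is a geodesic, so that $T(\sigma_i)\ge c_i$.

Call a vertex $z$ good if every self-avoiding $L$-step path from $z$ takes time at least $L/32$, and every weight in $z+\Lambda_{2L}$ is at most $L^{1/5}/256$. If $z_i$ is good, then $c_i\ge L/64$. By (3), a vertex fails to be good with probability $o(L^{-3})$. Let $G$ be the event that at most $N/2$ vertices of the box fail to be good. By Markov's inequality, $\mathbb P(G^c)\to0$ as $L\to\infty$, uniformly in $n$.

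Set $I=\{i:c_i\ge L/64\}$. On $E_\Gamma\cap G$ we have $|I|\ge N/2$, and $T(\sigma_i)\ge L/64$ for all $i\in I$. Condition on the weights off $\bigcup_j\sigma_j$, which determine $I$. The requirement on the $T(\sigma_i)$ is increasing in the remaining weights, whereas $M_\Gamma$ is decreasing. Harris' inequality [10] therefore gives
$$\mathbb P(E_\Gamma\cap G)\le(1-p)^{N/2}\,\mathbb P(M_\Gamma),$$
where $p>0$ is the probability that $L$ independent weights sum to less than $L/64$.

Summing over $\Gamma$ and over the endpoints bounds the probability in the lemma by $\mathbb P(G^c)+e^{O(n\log n)}(1-p)^{N/2}$. Let $n\to\infty$ and then $L\to\infty$. ∎

### 2.3 Uniqueness of Busemann functions

By a **Busemann function** we mean a function $b:\mathbb Z^2\to\mathbb R$ with $b(0)=0$ and
$$b(y)=\min_{x\sim y}\big[b(x)+w(x,y)\big]\quad\text{for all }y.\tag{5}$$
It describes the arrival times from an infinitely distant source, and satisfies $b(y)-b(x)\le T(x,y)$. A random $b$, coupled with the i.i.d. weights, is **stationary** if the law of $(\omega,b)$ is invariant under $(\omega,b)\mapsto(\tau_z\omega,\,b(z+\cdot)-b(z))$ for all $z$. Here $\tau_z\omega$ is the configuration seen from $z$.

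The theorem of Boivin and Derriennic [4] states that an additive cocycle of an ergodic $\mathbb Z^2$-action, whose increments have a moment of order greater than $2$, differs from its mean by $o(|x|)$ almost surely. Applying it to each ergodic component gives
$$b(x)=\rho\cdot x+o(|x|)\quad\text{almost surely},\tag{6}$$
where $\rho_i$ is the conditional expectation of $b(\mathbf e_i)$ given the invariant $\sigma$-field. We call $\rho$ the **slope** of $b$. Since $b(x)\le T(0,x)$, we have $\rho\cdot x\le\mu(x)$ for all $x$.

For edge weights, the next result is close to work of Ahlberg and Hoffman [2], which builds on [6, 11]. We give a direct proof that applies to both models.

**Proposition 5.** *Two stationary Busemann functions with the same deterministic slope $\rho$ have the same joint law with the weights.*

*Proof.* Couple the two functions $b$ and $b'$ so that they are conditionally independent given $\omega$. The triple is stationary. We shall show that $H:=b-b'$ is constant.

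Let $p(y)$ be the first minimiser in (5), in a fixed order of the four directions. Set $\gamma_y:=(y,p(y),p^2(y),\ldots)$, and define $\gamma_y'$ similarly from $b'$. These paths are self-avoiding, their reversed segments are geodesics, and two paths $\gamma_x,\gamma_y$ that meet coalesce. By (5), $H$ is nonincreasing along $\gamma_x$ and nondecreasing along $\gamma_y'$. Hence
$$\gamma_x\cap\gamma_y'\ne\emptyset\quad\Longrightarrow\quad H(y)\le H(x).\tag{7}$$

For $x_k=p^k(y)$ we have $b(y)-b(x_k)=T(x_k,y)$. By (6), all limit points of $-x_k/\mu(x_k)$ therefore lie in the compact set $\{\xi\in\partial\mathcal A:\rho\cdot\xi=1\}$. Choose $a\in\mathbb Z^2$ with $a\cdot\xi>0$ on this set, and a nonzero $v\in\mathbb Z^2$ orthogonal to $a$. Then $a\cdot x_k\to-\infty$, and the same holds along $\gamma_y'$.

Call $x$ a $b$**-exit** if $a\cdot x\ge0$ and $a\cdot p^k(x)<0$ for all $k\ge1$, and define $b'$-exits in the same way. The **position** of an exit is the number $s$ such that the first edge of its path meets the line $\mathbb Rv$ at $sv$. Exits with the same position are the same vertex, and a bounded interval contains finitely many positions. Every path started in $\{a\cdot x\ge0\}$ contains an exit. By stationarity, the positions of either kind are unbounded in both directions.

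Suppose that the paths of two $b$-exits meet. Together with the line they then enclose a bounded region. The path of any exit positioned strictly between them enters this region and never returns to the line, so it must meet one of the two paths.

*Step 1: the paths of all $b$-exits coalesce.* Otherwise there is an integer $r$ such that, with positive probability, two $b$-exits with positions in $[0,r)$ have disjoint paths. By the ergodic theorem, with positive probability this happens in a positive proportion of the intervals $[ir,(i+1)r)$, $i\ge0$.

Denote these pairs by $(x_i,\tilde x_i)$, ordered from left to right. If $\gamma_{x_i}$ met $\gamma_{x_j}$ for some $i<j$, then $\gamma_{\tilde x_i}$ would meet one of them, and hence both. This is impossible, so the paths $\gamma_{x_i}$ are disjoint. They have positive density along the line, which contradicts Lemma 4.

*Step 2: $H(y)\le H(x)$ for every $b$-exit $x$ and every $b'$-exit $y$.* Suppose that $H(y)>H(x)$, and that $x$ lies to the left of $y$; the other case is symmetric. By (7), $\gamma_y'$ avoids $\gamma_x$. By Step 1, it therefore meets $\gamma_z$ for every $b$-exit $z$ to the right of $y$, and so $H(z)\ge H(y)$ for all such $z$. Consequently the nondecreasing sequence
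$$M(k):=\inf\{H(z):z\text{ is a $b$-exit with position}\ge k\},\qquad k\in\mathbb Z,$$
is finite and not constant.

The event that $M$ is finite is invariant under translation by $v$. On this event the increments of $M$ form a stationary nonnegative sequence. By (6) we have $H(z)=o(|z|)$, so that $\liminf_{k\to\infty}M(k)/k\le0$. The ergodic theorem forces all increments to vanish almost surely, which is a contradiction.

Finally, take $z,z'$ in $\{a\cdot x\ge0\}$. Let $x$ be the $b$-exit on $\gamma_z$ and $y$ the $b'$-exit on $\gamma'_{z'}$. Then $H(z')\le H(y)\le H(x)\le H(z)$. Thus $H$ is constant on a half-plane, and by stationarity on all of $\mathbb Z^2$. ∎

## 3 The surface averaged over time

In this section we prove the following averaged form of Theorem 2.

**Theorem 6.** *Almost surely, for every surface observable $f$,*
$$\lim_{h\to\infty}\limsup_{t\to\infty}\Big|\frac1{ht}\int_t^{t+h}\Phi_f(s)\,ds-c(f)\Big|=0,$$
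*where $t$ and $h$ run through the integers.*

Informally, the environment seen from a uniform point of the shell $B_{t+h}\setminus B_t$ is nearly stationary when $h$ is large. Proposition 5 identifies it once its slope is known. The divergence theorem shows that any slope other than the expected one would make the shell larger than $2|\mathcal A|ht$. The main work is thus a sharp upper bound on the size of the shell.

### 3.1 Preliminary lemmas

Let $n$ be a large integer. We say that an event has **overwhelming probability** if it fails with probability $O(n^{-k})$ for every $k$. We write $\operatorname{polylog}n$ for a fixed power of $\log n$. By (3), with overwhelming probability
$$B_r\subseteq\{y:|y|\le32r+\log^2n\}\quad\text{for all }r\ge0.\tag{8}$$

We shall use Hoeffding's inequality, and the bound $\mathbb P(S\ge2\mathbb ES+b\lambda)\le e^{-\lambda}$ for a sum $S$ of independent variables in $[0,b]$. Variables indexed by vertices, each depending only on the weights within distance $D$, can be split into $O(D^2)$ independent classes. We apply these inequalities class by class.

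For $\ell\ge1$ and $U\subseteq\mathbb Z^2$, let
$$N(\ell,U):=\sup_{s\le n-\ell}\big|\{y\in U:s<u(y)\le s+\ell\}\big|,\qquad N(\ell):=N(\ell,\mathbb Z^2),\qquad J:=N(1).$$
For finite $K$, put $d_K(y):=\min_{x\in K}\mu(y-x)$. With $K=B_s$, call a vertex $y\notin K$ **$(s,R)$-deviant** if
$$\min\{u(y)-s,\,d_K(y)\}\le3R\quad\text{and}\quad|u(y)-s-d_K(y)|>R^{7/8}.$$

**Lemma 7.** *There is $R_0$ such that, with overwhelming probability, the following hold for all integers $0\le s<n$, $\ell\ge1$ and $R_0\le R\le n$.*

*(a) At most $2e^{-\ell}|\partial B_s|+\log^2n$ vertices $y\in\partial B_s$ have $u(y)>s+\ell$. Moreover, $|\partial B_s|\le C(J+\log^2n)$.*

*(b) At most $R^{-2}J+\operatorname{polylog}n$ vertices are $(s,R)$-deviant.*

*Proof.* Condition on $K=B_s$ and use (1). Choose one step from $K$ to each $y\in\partial K$. The $\omega'$-weights of these steps are independent, which gives the first claim in (a). The second follows by taking $\ell=1$, since $2/e<1$.

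For (b), let $I$ be the set of vertices of $K$ with a neighbour outside $K$. For $y\notin K$ we have $T'(K,y)=T'(I,y)$. Following the segment from $y$ to a nearest point of $K$ by a lattice path also gives $d_K(y)\le d_I(y)\le d_K(y)+C$.

Let $Y_z$ be the number of $y$ such that
$$\min\{T'(z,y),\mu(y-z)\}\le4R\quad\text{and}\quad|T'(z,y)-\mu(y-z)|>R^{7/8}/2.$$
A deviant $y$ is counted by $Y_z$ when $z\in I$ attains the smaller of $T'(I,y)$ and $d_I(y)$. It therefore suffices to bound $\sum_{z\in I}Y_z$.

By Lemma 3, $\mathbb EY_z\le\exp(-R^c)$, where we may assume that $c\le1$. If $R\ge(\log n)^{2/c}$, then the sum vanishes with overwhelming probability, by (8).

For smaller $R$, let $D=\lceil(\log n)^{4/c}\rceil$, and define $\hat Y_z$ like $Y_z$ but using only paths with at most $D$ steps. By (3), $\hat Y_z=Y_z$ except with probability $e^{-D}$. Moreover, $\hat Y_z\le CD^2$ and $\mathbb E\hat Y_z\le2\exp(-R^c)$, and $\hat Y_z$ depends only on weights within distance $D$ of $z$. With overwhelming probability, the sum is thus at most $4\exp(-R^c)|I|+CD^4\log^2n$. Since $|I|\le4|\partial K|$, part (b) follows from (a). ∎

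### 3.2 The size of a thin shell

We compare a thin shell with a slightly earlier shell of about twice the thickness. The comparison rests on the contraction that Kneser [13] used to study the volume of parallel sets.

**Proposition 8.** *There are constants $C,\ell_0$ such that the following hold almost surely, for any fixed integers $q\ge\ell\ge\ell_0$ and $R\ge R_0$, and all sufficiently large $t$.*

*(a) $|B_{t+\ell}\setminus B_t|\le(2|\mathcal A|+C\ell^{-1/20})\,\ell t$, and $|\partial B_t|\le Ct$.*

*(b) For every $U\subseteq\mathbb Z^2$, we have $|U\cap\partial B_t|\le C\ell\,|U^{Cq}|/q+Ct/\ell$.*

*(c) If $t$ is an integer, then at most $Ce^{-\ell}t$ vertices $y\in\partial B_t$ have $u(y)>t+\ell$, and at most $CR^{-2}t$ vertices are $(t,R)$-deviant.*

*Proof.* By Borel–Cantelli we may assume, for all large $n$, that (8) and the conclusions of Lemma 7 hold, and that $|u(y)-\mu(y)|\le n^{5/6}$ whenever $u(y)\le n$. The rest of the argument is deterministic.

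For real $\ell\in[\ell_0,n^{9/10}]$, set $R=\lceil\ell^{21/20}\rceil$, $E=2R^{7/8}$ and $\ell'=2\ell+6E$. For large $\ell_0$ we have $E\le\ell^{19/20}$ and $2\ell\le\ell'\le3\ell$. We claim that, for all $U$,
$$\frac{N(\ell,U)}\ell\le\big(1+C\ell^{-1/20}\big)\frac{N(\ell',U^{C\ell})}{\ell'}+C\ell^{-3}J+Cn^{0.99}.\tag{9}$$

Consider a window $(s,s+\ell]$ with $s+\ell\le n$. If $s<R$, then by (8) it contains at most $C(R+\log^2n)^2\le C\ell n^{0.99}$ arrival times, as required.

Otherwise, let $s_0=\lfloor s\rfloor-R$ and $K=B_{s_0}$. Let $X$ be the union of the unit squares centred at those $y\in U$ that have $u(y)\in(s,s+\ell]$ and are not $(s_0,R)$-deviant. Then
$$X\subseteq\{\alpha<d_K\le\alpha'\},\qquad\text{where }\alpha=R-E\text{ and }\alpha'=R+\ell+E.$$

Put $\lambda=\alpha/\alpha'\ge1-C\ell^{-1/20}$. For $y\in\mathbb R^2$, let $x(y)$ be the first point of $K$, in a fixed order, that attains $d_K(y)$. Define
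$$\varphi(y):=x(y)+\lambda\,(y-x(y)).$$
By the triangle inequality, $x(y)$ is a nearest point to $\varphi(y)$, and every nearest point to $\varphi(y)$ is also nearest to $y$. Hence $x(\varphi(y))=x(y)$. It follows that $\varphi$ is injective, multiplies $d_K$ by $\lambda$, and multiplies area by $\lambda^2$.

The sets $\varphi(X)$ and $\varphi^2(X)$ lie in $\{\lambda\alpha<d_K\le\alpha\}$ and $\{\lambda^2\alpha<d_K\le\lambda\alpha\}$ respectively, so they are disjoint. At least $2\lambda^4|X|$ vertices therefore have unit squares meeting one of them. These vertices belong to $U^{C\ell}$. Those that are not deviant have arrival times in
$$(s_0+\lambda^2\alpha-E,\ s_0+\alpha+E].$$
This window ends at $\lfloor s\rfloor$, and its length is at most $2(\alpha'-\alpha)+2E=\ell'$. Bounding the number of deviant vertices by Lemma 7(b) now gives (9).

We first iterate (9) with $U=\mathbb Z^2$, using $J\le N(\ell')$, until the scale lies in $[n^{9/10},3n^{9/10}]$. At such a scale, the bound on $|u-\mu|$ gives $N(\ell)/\ell\le(2|\mathcal A|+o(1))n$. There are $O(\log n)$ steps, and the scales grow geometrically. Hence, for each fixed $\ell\ge\ell_0$ and all large $n$,
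$$N(\ell)\le(2|\mathcal A|+C\ell^{-1/20})\,\ell n.$$
In particular $J\le Cn$.

For general $U$, we iterate until the scale lies in $[q,3q]$, and then use the trivial bound $N(\cdot,V)\le|V|$. This gives
$$N(\ell,U)\le C\ell\,|U^{Cq}|/q+C\ell^{-2}n.$$

Now take $n=\lceil t\rceil+\ell+1$. A vertex of $\partial B_t$ either arrives by time $t+\ell$, or belongs to $\partial B_{\lceil t\rceil}$ and arrives after time $\lceil t\rceil+\ell-1$. All three statements follow from the last two displays and Lemma 7, where for the perimeter bound in (a) we take $\ell=\ell_0$. ∎

### 3.3 Proof of Theorem 6

For integers $t$ and $h$, let $S=B_{t+h}\setminus B_t$, and define the finite measure
$$\nu_{t,h}:=\frac1{ht}\sum_{x\in S}\delta_{(x/t,\ \tau_x\omega,\ u(x+\cdot)-u(x))}$$
on triples $(\xi,\omega,b)$, with the product topology. It plays the role of the averaged geodesic measures of [1, 6]. We begin with two estimates.

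*The weights are typical.* Let $g$ be a bounded function of finitely many weights. We claim that almost surely, for all large $h$,
$$\limsup_{t\to\infty}|\nu_{t,h}(g-\mathbb Eg)|\le Ch^{-1/8}.\tag{10}$$
Let $K=B_{t-h}$ and $S'=\{y\in\mathbb Z^2:h<d_K(y)\le2h\}$. A vertex of $S\,\triangle\,S'$ is either $(t-h,h)$-deviant, or arrives within time $h^{7/8}$ of $t$ or of $t+h$. By Proposition 8, $|S\,\triangle\,S'|\le Ch^{7/8}t$ and $|S'|\le Cht$.

The set $S'$ is determined by $K$. For large $h$, the weights on which $g(\tau_x\omega)$ depends, for $x\in S'$, agree with those of the independent configuration in (1). Hoeffding's inequality and Borel–Cantelli give $\sum_{x\in S'}(g(\tau_x\omega)-\mathbb Eg)=o(t)$, which proves (10).

*Time averages are integrals against $\nu_{t,h}$.* Let $f$ have range $m$, and put
$$f_a(b):=\int_{-a}^af(\{b\le s\})\,ds.$$
This is a bounded continuous function of $b$. We claim that, for all large integers $a$ and $h$ and every continuous $\chi:\mathbb R^2\to\mathbb R$,
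$$\limsup_{t\to\infty}\Big|\frac1{ht}\int_t^{t+h}\sum_x\chi(x/t)f(B_s-x)\,ds-\nu_{t,h}(\chi f_a)\Big|\le C\big(ae^{-a/(2m)}+a^2/h\big),\tag{11}$$
where $C$ may depend on $\chi$.

Restrict the integral to pairs $(x,s)$ with $|u(x)-s|\le a$. The result agrees with $\nu_{t,h}(\chi f_a)$, except for the contribution of vertices arriving within time $a$ of $t$ or of $t+h$. There are at most $Cat$ of these, and they account for the term $Ca^2/h$.

Suppose instead that $f(B_s-x)\ne0$ and $|u(x)-s|>a$. Then $x$ is joined, by a path of at most $2m$ steps, to a vertex on the other side of level $s$. Some edge of this path has endpoints $y,y'$ such that $[u(y),u(y')]$ contains a subinterval of $[s-a,s+a]$ of length $a/(2m)$. If $j$ is the first integer in this subinterval, then $y'\in\partial B_j$ and $u(y')>j+\lfloor a/(2m)\rfloor-2$. By Proposition 8(c), for each $s$ there are at most $Cae^{-a/(2m)}t$ such $x$. This proves (11).

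*Passing to the limit.* Fix an outcome for which these estimates hold, with (10) valid for a countable convergence-determining family of functions $g$. Let $h_k\to\infty$, and let $t_k\to\infty$ so fast that $h_k/t_k\to0$ and the estimates above hold along $(t_k,h_k)$ up to an error $o(1)$. If the theorem failed for this outcome, it would fail along such a sequence.

The measures $\nu_{t_k,h_k}$ have bounded mass. They are tight, by (10) and because increments of $u$ are bounded by sums of weights. Any subsequential limit $\nu$ has the following properties.

- Its total mass is at most $2|\mathcal A|$, by Proposition 8(a).
- Its $\omega$-marginal is a multiple of $\mathbb P$, by (10).
- It is carried by triples for which $\xi\in\partial\mathcal A$ and $b$ satisfies (5).
- It is invariant under translations of $(\omega,b)$ with $\xi$ fixed, since $|S\,\triangle\,(S+\mathbf e_i)|\le Ct$.

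Let $f_\infty$ denote the integral defining $f_a$, taken over all of $\mathbb R$. Each $|f_a|$ is bounded by a constant times the sum of the weights in $\Lambda_m$. Letting $a\to\infty$ in (11), we obtain along the subsequence
$$\frac1{ht}\int_t^{t+h}\sum_x\chi(x/t)f(B_s-x)\,ds\longrightarrow\nu(\chi f_\infty).\tag{12}$$

Apply this to $f(B)=\mathbf 1_{\{0\in B\}}-\mathbf 1_{\{\mathbf e_i\in B\}}$, for which $f_\infty(b)=b(\mathbf e_i)$. For smooth $\chi$, the sum on the left equals
$$\sum_{x\in B_s}\Big[\chi\Big(\frac xt\Big)-\chi\Big(\frac{x-\mathbf e_i}t\Big)\Big]=t\int_{\mathcal A}\partial_i\chi+o(t).$$
Since $\xi$ is invariant, the slope $\rho$ of $b$ satisfies
$$\nu\big(V(\xi)\cdot\rho\big)=\int_{\mathcal A}\operatorname{div}V\quad\text{for every smooth vector field }V.\tag{13}$$

The choice $V(\xi)=\xi$ gives $\nu(\xi\cdot\rho)=2|\mathcal A|$. But $\xi\cdot\rho\le\mu(\xi)=1$, and the mass of $\nu$ is at most $2|\mathcal A|$. Hence $\xi\cdot\rho=1$ almost everywhere. Taking $V(\xi)=\psi(\xi)\xi$ in (13), the divergence theorem shows that the $\xi$-marginal of $\nu$ is $\xi\cdot\mathbf n(\xi)\,d\xi$.

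In particular, $\mathcal A$ has a unique supporting line at $\nu$-almost every $\xi$. Since $\{x:\rho\cdot x=1\}$ is such a line, $\rho=\mathbf n(\xi)/(\xi\cdot\mathbf n(\xi))$. As $\mathbb P$ is ergodic, the weights are independent of the invariant variable $\xi$. Conditionally on $\xi$, the function $b$ is therefore a stationary Busemann function with this deterministic slope.

This proves that $b_\xi$ exists for almost every $\xi$, and Proposition 5 determines its law. Thus $\nu$ depends on neither the subsequence nor the outcome. Taking $\chi=1$ in (12) gives the limit $c(f)$. ∎

## 4 The surface at a fixed time

Theorem 6 leaves open the possibility that $\Phi_f$ oscillates on bounded time scales, as it would if the cluster grew layer by layer. We now exclude this.

**Theorem 9.** *Almost surely, for every surface observable $f$ and every $h>0$,*
$$\sup_{0\le s\le h}|\Phi_f(t+s)-\Phi_f(t)|=o(t).$$

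### 4.1 A local shift in time

We show that a slight increase of the rates, spread over many scales, advances the growth in a box at almost no cost in probability. This is a local version of the argument by which Pemantle and Peres [20] proved that planar passage times are not tight. Let $B^K_t$ denote the Markov chain started from a finite nonempty set $K$.

**Lemma 10.** *Fix $s\ge0$, and let $q=\lceil R^{7/8}\rceil$. There is $\eta(R)$, tending to $0$ as $R\to\infty$, such that for every $K$ and every square $\Lambda$ of side at most $2q$, the laws of $B^K_R\cap\Lambda$ and $B^K_{R+s}\cap\Lambda$ are at total variation distance at most $\eta(R)$.*

*Proof.* For $\sigma\in[0,R]$, set
$$\epsilon(\sigma):=\frac s{(R-\sigma+q)\log(1+R/q)}.$$
Then $\int_0^R\epsilon=s$, and $\epsilon\le1$ for large $R$. If all rates at time $\sigma$ are multiplied by $1+\epsilon(\sigma)$, the state at time $R$ has the law of $B^K_{R+s}$.

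Construct the original and the accelerated chain from Poisson clocks at the vertices, with rates $4$ and $4(1+\epsilon)$ respectively, and with uniform marks in $[0,4]$. A ring at $y\in\partial B$ adds $y$ if its mark is at most $r(y,B)$. The **restricted** version of either chain ignores every ring $(y,\sigma)$ with $\operatorname{dist}(y,\Lambda)>q+200(R-\sigma)$. It is always contained in the unrestricted version.

If a vertex joins the unrestricted chain but not the restricted one, then either the ring was ignored or the two chains already differed at a neighbour. A discrepancy in $\Lambda$ at time $R$ can thus be traced back along a self-avoiding path $y_0,\ldots,y_k$, with $y_k\in\Lambda$. The path carries rings at times $\sigma_0<\cdots<\sigma_k\le R$, of which the first was ignored. Hence $k>q$ and $\sigma_0>R-k/200$. The probability of a discrepancy is at most
$$|\Lambda|\sum_{k>q}4^k\frac{(8k/200)^k}{k!}\le Cq^2\,2^{-q}.$$

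It remains to compare the two restricted chains. Let $\kappa_\sigma$ be the total jump rate of the restricted original chain. The relative entropy of its law with respect to that of the restricted accelerated chain is
$$\mathbb E\int_0^R\kappa_\sigma\big(\epsilon(\sigma)-\log(1+\epsilon(\sigma))\big)\,d\sigma\le\frac12\,\mathbb E\sum_{\text{jump times }\sigma}\epsilon(\sigma)^2.$$
A vertex at distance $j$ from $\Lambda$ is added at most once. This can happen only if $j\le q+200R$, and only at a time when $R-\sigma+q\ge(j+q)/200$. There are at most $Cq^2$ vertices with $j=0$, and at most $C(j+q)$ for each $j\ge1$. The sum is therefore at most $Cs^2/\log(1+R/q)$, which tends to $0$. Pinsker's inequality completes the proof. ∎

### 4.2 Proof of Theorem 9

Since observables of a given range form a finite-dimensional space, it suffices to consider one $f$, of range $m$.

We first reduce to integer $t$ and a fixed shift. The products of the holding times of the chain with its total jump rates are independent standard exponentials. Almost surely, for large $t$, any $j\ge\log^2t$ consecutive terms among the first $t^3$ of them have sum at least $j/2$. By Proposition 8(a), the total jump rate during $[t,t+1]$ is at most $Ct$. Hence $|B_{t+\delta}\setminus B_t|\le C\delta t+o(t)$, uniformly in $\delta\in[0,1]$. Each added vertex changes $\Phi_f$ by a bounded amount, so
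$$|\Phi_f(t+\delta)-\Phi_f(t)|\le C\delta t+o(t).$$
It is thus enough to show, for each fixed rational $s\ge0$, that $\Phi_f(t+s)-\Phi_f(t)=o(t)$ almost surely along the integers.

Fix a large square integer $M$, and then a much larger integer $R$. Put $q=\lceil R^{7/8}\rceil$ and $K=B_{t-R}$, and tile $\mathbb Z^2$ by squares $Q$ of side $q$. For $\sigma\in\{t,t+s\}$, let
$$\Phi_Q(\sigma):=\sum_{x\in Q}f(B_\sigma-x),$$
and let $G_Q(\sigma)$ be the closest point to $\Phi_Q(\sigma)$ in $[-Mq,Mq]$. The bounds below hold almost surely for all large $t$.

*The truncation has little effect.* If $f(B_\sigma-x)\ne0$, then $x+\Lambda_m$ meets $\partial B_\sigma$. Hence $\sum_Q|\Phi_Q(\sigma)|\le Ct$, and at most $Ct/(Mq)$ tiles have $|\Phi_Q(\sigma)|>Mq$. Let $U$ be the $2m$-neighbourhood of their union, so that $|U^{Cq}|\le Cqt/M$. Proposition 8(b), with $\ell=\sqrt M$, gives
$$\sum_Q|\Phi_Q(\sigma)-G_Q(\sigma)|\le C\,|U\cap\partial B_\sigma|\le CM^{-1/2}t.\tag{14}$$

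*The relevant tiles can be predicted.* Let $\mathcal Q$ be the collection of tiles containing a vertex $x$ with $|d_K(x)-R|\le2q$. It is determined by $K$.

If $f(B_\sigma-x)\ne0$, then $x+\Lambda_m$ contains vertices both inside and outside $B_\sigma$. Unless one of them is $(t-R,R)$-deviant, this forces $|d_K(x)-R|\le q+s+2m\le2q$. By Proposition 8(c),
$$\sum_{Q\notin\mathcal Q}|G_Q(\sigma)|\le CR^{-2}t.\tag{15}$$
Every vertex in a tile of $\mathcal Q$ satisfies $|d_K-R|\le4q$, so it is either deviant or arrives within time $5q$ of $t$. Proposition 8 therefore also gives
$$|\mathcal Q|\le Ct/q.\tag{16}$$

*The remaining sum is concentrated.* Condition on $K$ and use (1). In computing $G_Q(\sigma)$ for $Q\in\mathcal Q$, allow only paths with at most $D=\lceil\log^2t\rceil$ steps. By (3), on the $K$-measurable event (16), this changes any of these variables with conditional probability at most $Cqt\,e^{-D}$.

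The modified variables are bounded by $Mq$, and each depends only on the weights within distance $D+2m$ of its tile. Hoeffding's inequality and Borel–Cantelli yield
$$\sum_{Q\in\mathcal Q}\big(G_Q(\sigma)-\mathbb E[G_Q(\sigma)\mid K]\big)=o(t).\tag{17}$$

Finally, $G_Q(\sigma)$ is a function of the restriction of $B_\sigma$ to a square of side $q+2m\le2q$. By the Markov property and Lemma 10,
$$\big|\mathbb E[G_Q(t+s)-G_Q(t)\mid K]\big|\le2Mq\,\eta(R).$$
Combining this with (14)–(17) gives
$$\limsup_{t\to\infty}\frac{|\Phi_f(t+s)-\Phi_f(t)|}t\le C\big(M^{-1/2}+R^{-2}+M\eta(R)\big).$$
Let $R\to\infty$ and then $M\to\infty$. ∎

### 4.3 Proofs of Theorems 1 and 2

*Proof of Theorem 2.* The convergence in (2) follows from Theorems 6 and 9. For positivity we use the construction of [16].

Let $\pi\subset\Lambda_m$ be feasible, and condition on $K=B_{t-1}$. With high probability, $K$ meets at least $ct$ disjoint vertical strips of width $2m+3$. In each of them, place a translate of $\Lambda_{m+1}$ immediately above a highest vertex $z$ of $K$ in that strip. Let $P$ be the corresponding translate of $\pi\cup(\Lambda_{m+1}\setminus\Lambda_m)$. It is connected and adjacent to $z$.

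Consider the event that, in the configuration $\omega'$ of (1), all steps from $P\cup\{z\}$ into $P$ have weight below $(2m+3)^{-2}$, while all steps into the rest of the box have weight above $1$. On this event, $B_t$ meets the box exactly in $P$. These events are independent, and their probabilities are bounded below. Hence $\pi$ occurs at least $ct$ times with high probability, and $c(f)>0$. ∎

*Proof of Theorem 1.* At the time $t$ when the $n$th vertex is added, we have $n\sim|\mathcal A|t^2$. Thus, almost surely,
$$n^{-1/2}\sum_xf(A_n-x)\to c(f)/\sqrt{|\mathcal A|}$$
for every surface observable $f$.

(a) The union of the closed unit squares centred at the points of $A_n$ is connected, so its Euler characteristic equals $1-\beta(n)$. Counting faces, edges and corners shows that this characteristic is $\sum_xf(A_n-x)$, where
$$f(B)=\mathbf 1_{\{0\in B\}}-\sum_{i=1}^2\mathbf 1_{\{B\cap\{0,\mathbf e_i\}\ne\emptyset\}}+\mathbf 1_{\{B\cap\{0,\mathbf e_1,\mathbf e_2,\mathbf e_1+\mathbf e_2\}\ne\emptyset\}}.$$
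This is a surface observable, so $\beta(n)/\sqrt n$ converges. The limit is positive, because $\Lambda_1\setminus\{0\}$ is a feasible pattern and each occurrence of it gives a hole.

(b) By the same formula, the change in $\beta$ caused by adding $y$ depends only on the cluster in $y+\Lambda_1$. Given $A_n$, the probability of an increment $j$ is therefore the ratio of two sums of surface observables. The numerator is the total rate of additions with increment $j$, and the denominator is the total rate of all additions.

The feasible patterns
$$\Lambda_1\setminus\{0\},\qquad\{-\mathbf e_1\},\qquad\{\pm\mathbf e_1\},\qquad\{-\mathbf e_1,\ \mathbf e_1\pm\mathbf e_2\}$$
give the increments $-1,0,1,2$ respectively when the origin is added. Each ratio thus converges almost surely to a positive constant, and bounded convergence gives the claim.

(c) Every hole has connected complement, since $A_n$ is connected. Let $F$ be a finite connected set with connected complement. The holes that are translates of $F$ are counted by the surface observable $\mathbf 1_{\{F\cap B=\emptyset,\ \partial F\subseteq B\}}$. Its limit is positive, since $\Lambda_m\setminus F$ is feasible for large $m$. By (a), the proportion of holes of shape $F$ converges to a positive constant.

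A hole that spans more than $L$ rows or columns contains at least $L$ vertices of $\partial A_n$. By Proposition 8(a), there are at most $C\sqrt n/L$ such holes. The limiting proportions therefore sum to one. ∎

**Remark 11.** Two steps of the proof depend essentially on the dimension. Proposition 5 uses that paths in a half-plane are forced to cross. Lemma 10 uses that the cost of a time shift can be spread over many scales, each containing a number of vertices quadratic in that scale. The conjectures of [16] for $d\ge3$ would require replacements for both.
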